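\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,array}
\numberwithin{equation}{section}
\newcommand{\aFree}{a_{\textrm{free}}}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\avg}[1]{\left\langle #1\right\rangle_{\!\phi}}

\title{An analytic lower bound on the $a$-anomaly of gapped $4d$ QFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lower bounds on the $a$-anomaly of gapped 4d QFTs have been estimated by extrapolating numerical S-matrix bootstrap data for theories of scalar particles. We derive a bound analytically. The averaged null energy condition, applied to a dilaton and a pp-wave together, bounds $a$ from below by the spin-2 spectral density of the stress tensor. The form factors of the lightest particles then bound this density. If no spin-2 particle lies below the two-particle threshold, we find $a\ge 0.0121\,\aFree\sum(2j+1)\big(1+8j(j+1)\big)$, where the sum runs over the lightest particles and $j$ is their spin. The rest of the spectrum is arbitrary. This exceeds the numerical many-scalar estimate $0.036\,\aFree$ unless the lightest level consists of only one or two real scalars.
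\end{abstract}

\section{Introduction and summary}

The $a$-anomaly counts the degrees of freedom of a 4d CFT, and it decreases along RG flows \cite{KS}. If a flow ends in a gapped phase with particles, it is natural to ask how much anomaly each particle requires. We write $a=a_{\rm UV}$ and measure it in units of the free scalar value $\aFree=1/(5760\pi^2)$.

The proofs of the $a$-theorem by dilaton scattering \cite{KS} and by the averaged null energy condition (ANEC) \cite{HM1,HMS} show that $a$ is positive, but give no number. The collider bound $a\ge c/3$ \cite{HofMal} can be combined with conformal bootstrap bounds on $c$ \cite{PSD,RRV}, but these require a scalar operator of low dimension.

Numbers for gapped theories came from the S-matrix bootstrap of matter coupled to a probe dilaton. For one $\mathbb Z_2$-odd scalar it gave $a/\aFree\gtrsim0.32$ \cite{EpI}. Marucha \cite{EpII} removed the symmetry and found $0.15$ for one stable scalar, $0.034$ for two, and $0.036$ for many. These values come from minimizing $a$ over a finite ansatz and extrapolating in its size. A finite ansatz approaches the minimum from above, so the values are estimates and do not exclude any theory. They also do not grow with the number of particles, and do not cover particles with spin.

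This paper takes a different route, which needs no numerics. We first show that
\begin{equation}\label{master}
 a\ \ge\ 8\int_0^\infty\frac{dr}{r}\,C(r)\Big[\dot\chi-(3\chi+\dot\chi)^2-\chi^2\Big],
 \qquad \dot\chi\equiv r\frac{d\chi}{dr},
\end{equation}
for every real test function $\chi(r)$. Here $C(r)$ is a running version of the central charge $c$, defined in \eqref{Cdef} by the two-point function of the stress tensor. We then bound $C(r)$ using the fact that every particle carries energy and spin.

Let $m$ be the mass of the lightest particle. If there is no stable spin-2 particle lighter than $2m$, the result is
\begin{equation}\label{main}
 \boxed{\ a\ \ge\ 0.0121\,\N\,\aFree,\qquad
 \N=\sum_{\text{particles of mass }m}(2j+1)\big(1+8j(j+1)\big).\ }
\end{equation}
A particle and a distinct antiparticle are counted separately. Any number of heavier stable particles is allowed, with any masses and couplings. Light spin-2 particles weaken the bound by an explicit factor, given in \eqref{spin2}. The table lists some special cases.

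\begin{center}
\begin{tabular}{|m{4.4cm}|m{2.2cm}|m{7.4cm}|}
\hline
Lightest level & $a/\aFree$ & Comparison with \cite{EpI,EpII}\\
\hline
One real scalar & $\ge0.0121$ &
\small Covers all spectra studied there. It is below their estimates, by a factor of about 3 for two or many scalars.\\
\hline
One real scalar with $m^2A'(0)\le0.099$ & $>0.036$ &
\small $A(s)$ is the gravitational form factor, see section \ref{sec:radius}.\\
\hline
$n$ real scalars & $\ge0.0121\,n$ &
\small Above $0.036$ for $n\ge3$, and above $0.32$ for $n\ge27$.\\
\hline
Majorana fermion & $\ge0.169$ & \small Not covered there.\\
\hline
Dirac fermion & $\ge0.338$ & \small Not covered there.\\
\hline
Neutral vector & $\ge0.617$ & \small Not covered there.\\
\hline
\end{tabular}
\end{center}

The closest earlier work on the method is the ANEC sum rule of Hartman and Mathys \cite{HM1}, which we use as an input. They also expressed $\Delta c$ as an off-diagonal matrix element of the null energy, and suggested that $\Delta a$ and $\Delta c$ are not independent \cite{HM2}. Interference between scalar and stress tensor states was used in CFTs in \cite{CMT}. The new step here is a family of states whose null energy, and whose interference with the state of \cite{HM1}, are both fixed by a two-point function. The form factor step is the classic method of Meiman and Okubo \cite{Meiman,Okubo}, applied in the setting of \cite{KKP,Karateev}.

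Section \ref{sec:setup} states the assumptions. Section \ref{sec:impl} derives \eqref{master} and tests it on the free scalar. Section \ref{sec:results} derives the bounds.

\section{Bootstrap setup}\label{sec:setup}

We consider a gapped QFT obtained by a relevant deformation of a unitary CFT. The flat metric is
\begin{equation}
 ds^2=-2\,du\,dv+d\vec x^{\,2},\qquad u,v=\frac{x^0\mp x^3}{\sqrt2},\qquad \vec x=(x^1,x^2),
\end{equation}
and $i,j$ are transverse indices. As in \cite{KS,EpI}, we couple the theory to a background metric $\eta_{\mu\nu}+h_{\mu\nu}$ and to a dilaton $\varphi$, which multiplies every mass scale by $1+\varphi$. To first order the action changes by $\int d^4x\,J$, where
\begin{equation}
 J=\tfrac12h_{\mu\nu}T^{\mu\nu}+\varphi\,\Theta,\qquad \Theta=T^\mu{}_\mu .
\end{equation}

\subsection{Null energy}\label{sec:anec}

The averaged null energy on the ray $u=0$, $\vec x=0$ is
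\begin{equation}
 \E=\int dv\;T_{vv}(u=0,v,\vec x=0).
\end{equation}
It is non-negative \cite{FLPW,HKT} and annihilates the vacuum.

The second-order response of $\E$ to the background is a nested commutator with two insertions of $J$ in the past of the ray, $u<0$. Since $\E|0\rangle=0$, only the ordering with $\E$ in the middle survives \cite{HM1,HM2}:
\begin{equation}\label{response}
 \langle\E\rangle^{(2)}=\langle\Psi|\E|\Psi\rangle+\text{contact terms},
 \qquad |\Psi\rangle=\int_{u<0}d^4x\;J(x)|0\rangle .
\end{equation}
As in those references, we assume that the integral along the ray can be exchanged with the integrals over separated sources, and that the ANEC holds in such half-space states. We treat the contact terms in section \ref{sec:contact}.

We also use the sum rule of \cite{HM1}, in the form of eq.~(3.2) of \cite{HMS}. For the states $|\psi_i(\nu)\rangle=\nu\int_{u<0}d^4x\,e^{-i\nu v}x^i\,\Theta|0\rangle$ with $\nu>0$, it reads
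\begin{equation}
 \sum_i\langle\psi_i(\nu)|\E|\psi_i(\nu')\rangle=64\pi\,\nu^4\,\delta(\nu-\nu')\,(a_{\rm UV}-a_{\rm IR}).
\end{equation}
The two values of $i$ contribute equally, and $a_{\rm IR}=0$. Superposing frequencies gives, for any real profile $f(v)$,
\begin{equation}\label{sumrule}
 J=f(v)\,x^1\,\Theta\quad\Longrightarrow\quad\langle\Psi|\E|\Psi\rangle=8a\int dv\,f'^2 .
\end{equation}

\subsection{Unitarity}

Acting on the vacuum, the stress tensor creates states of spin 0 and spin 2 only. In the rest frame $p=(\sqrt s,0,0,0)$, the spin-2 states are created by the traceless part $T^{\langle kl\rangle}$ of the spatial components. We define their spectral density by
\begin{equation}\label{chat}
 2s^2\,\hat c(s)=\frac15\sum_n(2\pi)^3\delta^4(p-p_n)\sum_{k,l=1}^3\big|\langle n|T^{\langle kl\rangle}(0)|0\rangle\big|^2\ \ge0 .
\end{equation}
In a CFT, $\hat c$ equals the anomaly coefficient $c$, which is $3\aFree$ for a free scalar. In the transverse plane we define
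\begin{equation}\label{Cdef}
 \G(r)=\frac1{2\pi}\int ds\;s^2\,\hat c(s)\,K_0(\sqrt s\,r)\equiv\frac{64}{\pi}\,\frac{C(r)}{r^6}.
\end{equation}
The function $C(r)$ tends to $c_{\rm UV}$ at small $r$ and decays exponentially at large $r$.

Let $b,b'$ label the one-particle states of mass $m$, including their spin component. Keeping only the pairs of such particles in \eqref{chat} gives, for $s>4m^2$,
\begin{equation}\label{unit}
 \hat c(s)\ \ge\ 18\,\aFree\,\frac{\beta}{s^2}\sum_{b,b'}\sum_{k,l}\big|\langle b\,b'|T^{\langle kl\rangle}|0\rangle\big|^2,
 \qquad\beta=\sqrt{1-\frac{4m^2}{s}} .
\end{equation}
The coefficient is $\frac1{10}\cdot\frac12\cdot\frac1{2\pi}\cdot\frac1{8\pi}=18\aFree$, where $\frac12$ prevents double counting of pairs and $\beta/8\pi$ is the phase space. By rotation invariance we may take the pair to move along $x^3$. The inequality holds for both in and out states. We will also use
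\begin{equation}\label{components}
 \sum_{k,l}\big|T^{\langle kl\rangle}\big|^2\ \ge\ \tfrac23\big|T^{33}-\tfrac12(T^{11}+T^{22})\big|^2+2\sum_i\big|T^{3i}\big|^2 ,
\end{equation}
which follows by dropping two components of the traceless tensor.

\subsection{Analyticity and crossing}\label{sec:analytic}

Take the Breit frame momenta $p_\pm=m(\cosh\eta,0,0,\pm\sinh\eta)$, with the states boosted from rest along $x^3$. Define the matrices
\begin{equation}
\begin{aligned}
 F_0(\eta)_{bb'}&=\langle p_+,b|\,T^{00}+\tfrac12(T^{11}+T^{22})\,|p_-,b'\rangle,\\
 F_i(\eta)_{bb'}&=\langle p_+,b|\,T^{0i}\,|p_-,b'\rangle .
\end{aligned}
\end{equation}
The momentum transfer is $s=-4m^2\sinh^2\eta$. The strip $|{\rm Im}\,\eta|<\pi/2$ is a double cover of the $s$ plane cut along $[4m^2,\infty)$.

We make the standard assumption for the lightest particle: its invariant form factors are analytic in this cut plane apart from one-particle poles, and they are polynomially bounded. We allow power-like singularities at finitely many points of the cut. Momenta and polarizations are entire in $\eta$, so $F_0$ and $F_i$ have the same properties in the strip. Unlike \cite{EpI,EpII}, we assume nothing about scattering amplitudes.

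On the boundary $\eta=\vartheta\pm i\pi/2$ we have $s=4m^2\cosh^2\vartheta$. A boost of rapidity $\mp i\pi/2$ maps $p_+$ and $-p_-$ to the momenta of a pair in its rest frame. It exchanges the $0$ and $3$ axes up to factors of $i$. All boosts are collinear, so crossing only relabels the spin states and multiplies them by phases \cite{DDM}. The boundary values of $F_0$ and $F_i$ are therefore the components on the right of \eqref{components}. On both boundaries,
\begin{equation}\label{unit2}
 \hat c(s)\ \ge\ 18\,\aFree\,\frac\beta{s^2}\Big(\tfrac23\|F_0\|^2+2\sum_i\|F_i\|^2\Big),
 \qquad\|F\|^2={\rm tr}\,F^\dagger F .
\end{equation}

\subsection{Pole structure and soft conditions}

A scalar intermediate state contributes to the matrix element of $T^{\mu\nu}$ in proportion to $q^\mu q^\nu-q^2\eta^{\mu\nu}$, with $q=p_+-p_-$. This structure cancels in $F_0$ and is absent from $F_i$. \emph{Only spin-2 particles give poles in $F_0$ and $F_i$.} This is why the extra scalars that lower the estimates in \cite{EpII} do not affect our bound.

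The behavior at small $\eta$ is fixed, for any spin, because $T^{\mu\nu}$ generates the Poincar\'e group \cite{CLL}:
\begin{equation}\label{soft}
 F_0(0)=2m^2\,\mathbf 1,\qquad F_i(\eta)=2im^2\,\eta\;\epsilon_{ij}S_j+O(\eta^2).
\end{equation}
Here $S_j$ are the spin matrices. The first condition says that the energy at rest is $m$. The second says that the antisymmetric first moment of the momentum density is the spin. The symmetric first moment is a time derivative, and vanishes for a particle at rest.

\section{Analytic implementation}\label{sec:impl}

The sum rule \eqref{sumrule} is one diagonal entry of the non-negative form $\langle\Psi|\E|\Psi\rangle$. To bound it from below we need a second state for which the other two entries can be computed.

\subsection{The probe}

Let $f(v)$ and $\sigma(\vec x)$ be real, smooth and compactly supported, with $\sigma=0$ near $\vec x=0$. Let $\vec X(v,\vec x)$ be the point reached from $\vec x$ by following the vector field $\nabla\sigma$ for a time $\epsilon f(v)$. We choose the background
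\begin{equation}\label{rosen}
 ds^2=-2\,du\,dv+\partial_i\vec X\cdot\partial_j\vec X\,dx^idx^j,\qquad\varphi=\epsilon f(v)X^1 .
\end{equation}
Only the transverse metric is perturbed, and to first order
\begin{equation}\label{J}
 J=\epsilon f(v)\big(\partial_i\partial_j\sigma\;T^{ij}+x^1\,\Theta\big).
\end{equation}

Now use $\vec X$ and $U=u+\epsilon f'(v)\sigma(\vec X)$ as coordinates. Since $\partial_i\vec X\,dx^i=d\vec X-\epsilon f'\nabla\sigma\,dv$, the metric is exactly a pp-wave:
\begin{equation}\label{brinkmann}
 ds^2=-2\,dU\,dv+H\,dv^2+d\vec X^2,\qquad H=2\epsilon f''\sigma+\epsilon^2f'^2\,|\nabla\sigma|^2 .
\end{equation}
The two coordinate systems agree near the ray, and also outside the support of $f$. They therefore give the same $\langle\E\rangle$. We use \eqref{rosen} to show that it is positive and \eqref{brinkmann} to compute it.

\subsection{Contact terms}\label{sec:contact}

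The term of $\langle\Psi|\E|\Psi\rangle$ with two dilatons is given by \eqref{sumrule}. For the terms that involve $\sigma$, we now show that \eqref{response} has no contact contribution in the coordinates \eqref{rosen}.

The metric perturbation vanishes near the ray. A contact term can therefore arise in only two ways: the two sources meet each other, or the dilaton meets the ray. Either case leaves a two-point function of the stress tensor with some operator $O$. We count powers with the UV scaling
\begin{equation}
 (u,v,\vec x)\to(\lambda^2u,\,v,\,\lambda\vec x).
\end{equation}
The weight of an operator is its dimension, plus its number of lower $u$ indices, minus its number of lower $v$ indices. The fields $h_{ij}$ and $\varphi$ have weight zero. Derivatives and couplings have non-negative weight. Terms in the Lagrangian have total weight 4, and terms in $T_{vv}$ have total weight 2.

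\paragraph{The two sources meet.} This adds an operator $O$ to the Lagrangian. The $O(\epsilon^2)$ terms of \eqref{rosen} are of the same type. The effect on $\E$ is given by $\langle T_{vv}\,O\rangle$ at $p_v=0$. The spin-0 part is proportional to $p_v^2$ and vanishes. The spin-2 projector is
\begin{equation}\label{proj}
 \Pi_{\mu\nu,\rho\sigma}=\tfrac12(\pi_{\mu\rho}\pi_{\nu\sigma}+\pi_{\mu\sigma}\pi_{\nu\rho})-\tfrac13\pi_{\mu\nu}\pi_{\rho\sigma},
 \qquad\pi_{\mu\nu}=\eta_{\mu\nu}+\frac{p_\mu p_\nu}{s},
\end{equation}
and at $p_v=0$ it gives $\Pi_{vv,\rho\sigma}=\eta_{v\rho}\eta_{v\sigma}$. So $O$ must create spin-2 states and have at least two more $u$ than $v$ indices. By the unitarity bounds its dimension is at least 3, so its weight is at least 5. It cannot appear in the Lagrangian.

\paragraph{The dilaton meets the ray.} This adds to $T_{vv}$ a term linear in $\varphi$ and in an operator $O$. On the ray, $\varphi$ and all its $v$ derivatives vanish. The term must therefore contain a transverse derivative of $\varphi$, which leaves weight at most 1 for $O$. By the unitarity bounds, the only such operators besides the identity are free fields of the UV CFT and their $v$ derivatives. These have spin at most 1. They do not respond to the pp-wave, because $H$ couples to $T_{uu}$ at $p_u=0$, where only spin-2 states propagate.

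\subsection{The response to the pp-wave}\label{sec:pp}

Expand $\langle T_{vv}\rangle$ in the background \eqref{brinkmann} in powers of $H$ and $\varphi$. Nothing depends on $U$. Each source thus carries a transverse momentum and a frequency $\nu$ conjugate to $v$, and every sum of momenta has $p^2=\vec p^{\;2}\ge0$. These momenta are below all thresholds of the gapped theory. The response kernels are therefore analytic in the frequencies, including at $\nu=0$.

Under boosts in the $(U,v)$ plane, $T_{vv}$ and $H$ scale like $\nu^2$, while $\varphi$ is invariant. The kernel of order $H^n\varphi^k$ is then homogeneous of degree $2-2n$ in the frequencies. Being analytic, it vanishes for $n\ge2$ and is independent of the frequencies for $n=1$. This is the familiar linearity of pp-waves \cite{Gibbons,HS}. The terms linear in $H$ are thus local in $v$:
\begin{equation}\label{linear}
 \langle T_{vv}(v,\vec0)\rangle\supset\int d^2y\,\Big[\G_2(\vec y)+\int d^2y'\;\G_3(\vec y,\vec y\,')\,\varphi(v,\vec y\,')\Big]H(v,\vec y).
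\end{equation}
The kernels are the static correlators $\frac12\langle T_{vv}(\vec0)T_{uu}(\vec y)\rangle$ and $\frac12\langle T_{vv}(\vec0)T_{uu}(\vec y)\Theta(\vec y\,')\rangle$, defined by varying the generating functional. We need them only at $r=|\vec y|>0$.

For static momenta $\Pi_{vv,uu}=1$, and the spin-0 part vanishes. The spectral representation gives
\begin{equation}
 \G_2(\vec y)=\frac12\int ds\;2s^2\hat c(s)\int\frac{d^2p}{(2\pi)^2}\frac{e^{i\vec p\cdot\vec y}}{\vec p^{\;2}+s}=\G(r).
\end{equation}
Subtraction terms are supported at $r=0$ and play no role.

The kernel $\G_3$ is not known. However, $\varphi$ is linear in $\vec y\,'$, so we need only its first moment. Two facts determine the relevant part of it.
\begin{itemize}
\item A constant $\varphi$ multiplies all masses by $1+\varphi$. By dimensional analysis it changes $C(r)$ into $C\big((1+\varphi)r\big)$. Hence
\begin{equation}
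 \int d^2y'\;\G_3(\vec y,\vec y\,')=\frac{64}\pi\,\frac{\dot C(r)}{r^6}\equiv\G_1(r).
\end{equation}
\item Rotate space by $\pi$ about the line in the transverse plane that perpendicularly bisects the segment from $\vec0$ to $\vec y$. This exchanges $u$ with $v$ and $\vec0$ with $\vec y$, so it preserves $T_{vv}(\vec0)T_{uu}(\vec y)$. Hence $\G_3$ is even under reflection of $\vec y\,'$ in that line.
\end{itemize}
Together with rotation invariance in the plane, they imply
\begin{equation}\label{moment}
 \int d^2y'\;y'^{\,i}\,\G_3(\vec y,\vec y\,')=\tfrac12\,y^i\,\G_1(r)+\epsilon^{ij}y^j\,k(r)
\end{equation}
for some function $k$. We will take $\sigma$ to be $y^1$ times a function of $r$. The term with $k$ then drops out in the angular integral, so we do not need to assume parity.

\subsection{The inequality for the $a$-anomaly}

Insert \eqref{brinkmann} and \eqref{moment} into \eqref{linear} and integrate over $v$. The term of order $\epsilon$ is a total derivative. At order $\epsilon^2$ we use $\int ff''=-\int f'^2$ and add \eqref{sumrule}. For the source \eqref{J} this gives
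\begin{equation}\label{form}
 \langle\Psi|\E|\Psi\rangle=\epsilon^2\int dv\,f'^2\,\bigg[\,8a-\int d^2y\;y^1\sigma\,\G_1+\int d^2y\;\G\,|\nabla\sigma|^2\bigg].
\end{equation}
By the ANEC the bracket is non-negative. Set $\sigma=-r^3\chi(r)\cos\theta$, so that
\begin{equation}
 |\nabla\sigma|^2=r^4\big[(3\chi+\dot\chi)^2\cos^2\theta+\chi^2\sin^2\theta\big].
\end{equation}
The angular integrals give
\begin{equation}
 8a+64\int\frac{dr}r\Big[\dot C\,\chi+C\big((3\chi+\dot\chi)^2+\chi^2\big)\Big]\ \ge\ 0 .
\end{equation}
Integrating the first term by parts yields \eqref{master}.

We apply \eqref{master} to $\chi=\alpha\,(mr)^p$ with $p>0$. This function is not compactly supported. But $C$ is bounded and decays exponentially, so smooth cutoffs in $\ln r$ can be removed by dominated convergence. With $w=2m/\sqrt s$, the Mellin transform of $K_0$ gives
\begin{equation}
 8\int_0^\infty\frac{dr}r\,(mr)^n\,C(r)=\Gamma\big(3+\tfrac n2\big)^2\int\frac{ds}s\,\hat c(s)\,w^n .
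\end{equation}
Trade $\alpha$ for $\kappa=\alpha\,\big((3+p)^2+1\big)\Gamma(3+p)^2/\big(p\,\Gamma(3+\frac p2)^2\big)$. Then \eqref{master} becomes
\begin{equation}\label{spectral}
\begin{gathered}
 a\ \ge\ \int\frac{ds}s\,\hat c(s)\,W,\qquad W=\gamma_p\,\kappa w^p\,(1-\kappa w^p),\\
 \gamma_p=\frac{p^2\;\Gamma(3+\frac p2)^4}{\big((3+p)^2+1\big)\,\Gamma(3+p)^2},
\end{gathered}
\end{equation}
for all $p>0$ and all real $\kappa$. For $0<\kappa\le1$, the weight $W$ is negative only below the two-particle threshold.

\subsection{A test with the free scalar}

For a free scalar $\Phi$ of mass $m$ we can compute the left side of \eqref{form} directly, without using \eqref{response} or the pp-wave. This tests the exchange of integrals, the absence of contact terms and all normalizations.

Quantize with $u$ as time, and absorb the fourth root of the determinant of the transverse metric into $\Phi$. The Hamiltonian is then $\frac12\int\Phi\,(E+\epsilon fV)\,\Phi$, where
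\begin{equation}
 E=-\nabla^2+m^2,\qquad V=\tfrac12\big[[\sigma,E],E\big]+2m^2x^1 .
\end{equation}
The state $|\Psi\rangle$ contains two particles, with null momenta $\xi P$ and $(1-\xi)P$. Up to a phase, its wave function is $\epsilon P\tilde f(P)\,\psi$, with
\begin{equation}
 \psi(\vec x_1,\vec x_2)=\Big(\frac{E_1}\xi+\frac{E_2}{1-\xi}\Big)^{-1}\Big[(E_1-E_2)^2\sigma(\vec x_1)+4m^2x_1^1\Big]\delta^2(\vec x_1-\vec x_2).
\end{equation}
The operator $\E$ measures the density of null momentum at $\vec x=0$. Therefore
\begin{equation}
 \langle\Psi|\E|\Psi\rangle=\frac{\epsilon^2}{16\pi}\int dv\,f'^2\int_0^1\frac{d\xi}{1-\xi}\int d^2x_2\,|\psi(\vec0,\vec x_2)|^2 .
\end{equation}

Fourier transform in $\vec x_2$, so that $E_2=\vec k^2+m^2$, and define
\begin{equation}
 \lambda=\frac{\xi E_2}{1-\xi},\qquad D=E_2+\lambda,\qquad G_\lambda(r)=\frac{K_0(\sqrt{m^2+\lambda}\;r)}{2\pi}.
\end{equation}
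Since $\sigma$ vanishes near $\vec x_1=0$, we may replace $E_1$ by $-\lambda$ in the numerator. The dilaton part of $\psi(\vec0,\vec x_2)$ is $4m^2\xi(1-\xi)^2x_2^1\,G_0(|\vec x_2|)$. Adding the two parts,
\begin{equation}
 \psi(\vec0,\vec k)=\frac{\xi E_2^2}{(1-\xi)^2}\Big[\widehat{\sigma G_\lambda}(\vec k)-\frac{8im^2k^1}{D^4}\Big].
\end{equation}
After changing variables from $\xi$ to $\lambda$, the bracket in \eqref{form} should equal
\begin{equation}
 \frac1{16\pi}\int_0^\infty d\lambda\,\lambda^2\int\frac{d^2k}{(2\pi)^2}\,D\,\Big|\widehat{\sigma G_\lambda}-\frac{8im^2k^1}{D^4}\Big|^2 .
\end{equation}
The $\vec k$ integral is elementary. Using $(E+\lambda)G_\lambda=0$ on the support of $\sigma$, we get
\begin{equation}\label{freeform}
 \frac1{16\pi}\int_0^\infty d\lambda\,\lambda^2\bigg[\frac{4m^4}{15\pi(m^2+\lambda)^5}-\int d^2y\;y^1\sigma\;m\partial_mG_\lambda^2+\int d^2y\;G_\lambda^2\,|\nabla\sigma|^2\bigg].
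\end{equation}
The first term is $1/(720\pi^2)=8\aFree$. For the other two, the two-dimensional spectral representation
\begin{equation}
 G_\lambda(r)^2=\frac1{4\pi^2}\int_{4(m^2+\lambda)}^\infty\frac{ds\;K_0(\sqrt s\,r)}{\sqrt{s\,(s-4m^2-4\lambda)}}
\end{equation}
shows that $\frac1{16\pi}\int d\lambda\,\lambda^2G_\lambda^2$ is the function $\G$ of \eqref{Cdef} with $\hat c=3\aFree\beta^5$. This is the free spectral density. Also $m\partial_m\G=\G_1$. So \eqref{freeform} agrees with \eqref{form} term by term.

For this density, \eqref{spectral} with $p=1$ and the optimal $\kappa$ gives
\begin{equation}
 a\ \ge\ \frac{3\gamma_1}4\,\frac{B(\frac12,\frac72)^2}{B(1,\frac72)}\,\aFree\approx0.50\,\aFree .
\end{equation}
The inequality holds, and it captures half of the true value.

\section{Results}\label{sec:results}

\subsection{Any number of particles, of any spin}\label{sec:mainproof}

Suppose that there is no stable spin-2 particle lighter than $2m$. Then $\hat c$ vanishes below $4m^2$, and $F_0$, $F_i$ have no poles. We take $0<\kappa<1$, so that $W>0$ on the support of $\hat c$.

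The variable $\zeta=\tanh(\eta/2)$ maps the strip onto the unit disk. On the circle $\zeta=e^{i\phi}$,
\begin{equation}
 w=|\sin\phi|,\qquad\beta=|\cos\phi|,\qquad\Big|\frac{ds}s\Big|=\frac{2\beta}w\,d\phi,
\end{equation}
and each quadrant covers the cut once. Insert \eqref{unit2} into \eqref{spectral} and average over the four quadrants. Writing $\avg{\cdot}$ for the mean over the circle, we find
\begin{equation}\label{circle}
 \frac a\aFree\ \ge\ \frac{9\pi}{8m^4}\avg{\beta^2w^3\,W\Big(\tfrac23\|F_0\|^2+2\sum_i\|F_i\|^2\Big)} .
\end{equation}

Let $g$ be analytic in the disk, with at most power-like singularities at finitely many boundary points $\zeta_k$. Multiplying by powers of $1-\zeta/\zeta_k$ makes $g$ bounded, and changes neither $g(0)$ nor the mean of $\ln|g|$. Jensen's inequality then gives $\ln|g(0)|\le\avg{\ln|g|}$. Since the arithmetic mean is at least the geometric mean, any positive weight $\mu$ satisfies
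\begin{equation}\label{szego}
 \avg{\mu\,|g|^2}\ \ge\ |g(0)|^2\,\exp\avg{\ln\mu} .
\end{equation}

We apply \eqref{szego} to each entry of $F_0$ and of $F_i/\zeta$. Near the origin $\eta\simeq2\zeta$, and in the spin-$j$ representation ${\rm tr}(S_1^2+S_2^2)=\frac23j(j+1)(2j+1)$. The soft conditions \eqref{soft} give
\begin{equation}
 \Big[\tfrac23\|F_0\|^2+2\sum_i\|F_i/\zeta\|^2\Big]_{\zeta=0}
 =\tfrac83m^4\,{\rm tr}\,\mathbf 1+32\,m^4\,{\rm tr}(S_1^2+S_2^2)=\tfrac83\,m^4\,\N .
\end{equation}
Both $\ln w$ and $\ln\beta$ have mean $-\ln2$. Therefore
\begin{equation}\label{closed}
 \frac a\aFree\ \ge\ \N\;\frac{3\pi}{32}\;2^{-p}\,\gamma_p\,\kappa\;\exp\avg{\ln(1-\kappa w^p)} .
\end{equation}

It remains to evaluate the constant. We choose $p=3/2$, for which
\begin{equation}
 \gamma_{3/2}=\frac9{85}\,\frac{\Gamma(15/4)^4}{\Gamma(9/2)^2}>0.2994 .
\end{equation}
For $0\le y\le1$, the power series of the logarithm shows that
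\begin{equation}\label{logbound}
 -\ln(1-\kappa y)\ \le\ \kappa y+\tfrac12\kappa^2y^2+\big(-\ln(1-\kappa)-\kappa-\tfrac12\kappa^2\big)\,y^3 .
\end{equation}
The moments $\avg{w^n}=\Gamma(\frac{n+1}2)/\big(\sqrt\pi\,\Gamma(\frac n2+1)\big)$ obey
\begin{equation}
 \avg{w^{3/2}}<0.55642,\qquad\avg{w^3}<0.42442,\qquad\avg{w^{9/2}}<0.35596 .
\end{equation}
For $\kappa=0.7$, the three terms of \eqref{logbound} have means below $0.3895$, $0.1040$ and $0.0922$. So
\begin{equation}
 \frac a{\N\aFree}\ \ge\ \frac{3\pi}{32}\cdot2^{-3/2}\cdot0.2994\cdot0.7\cdot e^{-0.5857}\ >\ 0.0121 .
\end{equation}
This establishes \eqref{main}.

A real scalar contributes 1 to $\N$, a Majorana fermion 14, a neutral vector 51, and a neutral spin-$\frac32$ particle 124. Within this class of theories there are two immediate consequences. First, a theory with $a\le0.036\,\aFree$ has only one or two real scalars at its lightest level. Second, the UV fixed point limits both the number and the spin of the lightest particles, through $\N\le83\,a/\aFree$.

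\subsection{One lightest scalar}\label{sec:radius}

For $\N=1$ the bound improves if the size of the particle is known. We keep $p=3/2$ and $\kappa=0.7$. Write $F_0=2m^2\cosh^2\!\eta\;A(s)$, where $A$ is the usual gravitational form factor and $A(0)=1$. Then \eqref{circle} reads
\begin{equation}
 a\ \ge\ 3\pi\aFree\avg{\mu\,|A|^2},\qquad\mu=\frac{\beta^6\,W}w .
\end{equation}
We pass to the variable
\begin{equation}
 \rho(s)=\frac{2m-\sqrt{4m^2-s}}{2m+\sqrt{4m^2-s}}=-\zeta^2 ,
\end{equation}
in which $A=1+16m^2A'(0)\,\rho+\dots$. On the circle, $2\beta=|1-\rho|$, $2w=|1+\rho|$ and ${\rm Re}\,\rho=2w^2-1$.

Let $Q(\rho)=Q(0)(1+q_1\rho+\dots)$ be the outer function with $|Q|^2=\mu$ on the circle. It has $|Q(0)|^2=\exp\avg{\ln\mu}$ and $q_1=\avg{{\rm Re}\,\rho\,\ln\mu}$. The factor $\beta^6w^{1/2}$ of $\mu$ contributes $-3+\frac14$ to $q_1$. Expanding the logarithm of the remaining factor,
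\begin{equation}
 q_1=-\frac{11}4-\sum_{n\ge1}\frac{3\kappa^n}{3n+4}\avg{w^{3n/2}}\ <\ -3,
\end{equation}
because the first three terms of the sum exceed $0.166$, $0.062$ and $0.028$.

The function $QA$ is square integrable on the circle and has at most power-like singularities, so Parseval's identity applies. Keeping its first two Taylor coefficients gives
\begin{equation}
 \frac a\aFree\ \ge\ 0.0121\,\Big[1+\big(3-16m^2A'(0)\big)^2\Big]\qquad\text{for}\quad m^2A'(0)\le\frac3{16} .
\end{equation}
The right side exceeds $0.036$ when $m^2A'(0)\le0.099$, and equals $0.121$ when $A'(0)=0$.

\subsection{Light spin-2 particles}

Now allow finitely many stable spin-2 particles, with distinct masses $m_k$ in $[m,2m)$. Two steps of section \ref{sec:mainproof} change.

First, $\hat c$ may have support down to $s=m^2$, which means up to $w=2$. We take $p=3/2$ and $\kappa=0.35<2^{-3/2}$. Then $W$ is positive on the whole support, and the one-particle terms can be dropped from \eqref{spectral}.

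Second, $F_0$ and $F_i$ have simple poles at $\rho_k=\rho(m_k^2)$. We remove them by multiplying by $\prod_k(\rho_k-\rho)/(1-\rho_k\rho)$. This factor has modulus one on the circle and equals $\prod_k\rho_k$ at the origin.

For $\kappa=0.35$, \eqref{logbound} gives $\avg{\ln(1-\kappa w^{3/2})}>-0.2278$. The argument leading to \eqref{closed} now yields
\begin{equation}\label{spin2}
 a\ \ge\ 0.0086\;\N\,\aFree\,\prod_k\rho(m_k^2)^2 .
\end{equation}
Every finite spectrum of stable particles thus gives an explicit positive lower bound on $a$.

\section{Discussion}

The bound \eqref{main} follows from the assumptions of section \ref{sec:setup}, with no truncation or extrapolation. It shows that adding stable scalars cannot drive $a$ to zero, however many are added. It also shows that a lightest particle with spin, a case left open in \cite{EpII}, requires $a\ge0.169\,\aFree$ unless there is a light spin-2 state.

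For one or two lightest scalars our constant falls short of the numerical estimates, and we have not shown that those estimates are true bounds. We do not expect $0.0121$ to be optimal. The form factor that saturates \eqref{szego} grows like $\beta^{-3}$ at threshold. By Watson's theorem this requires very strong D-wave scattering, and we have not imposed crossing symmetry on that scattering.

The inequality \eqref{spectral} is linear in $a$ and $\hat c$. Together with the unitarity conditions of \cite{Karateev}, which tie $\hat c$ to the form factor and the D-wave, it can be added to the semidefinite problem of \cite{EpII}. The two sets of constraints come from different correlators, so it would be interesting to see how much their combination raises the minimum.

Finally, \eqref{spin2} weakens as light spin-2 particles are added. A bound independent of their number would require control over their couplings, which we leave open.

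\begin{thebibliography}{99}\small
\bibitem{KS} Z.~Komargodski and A.~Schwimmer, \emph{On renormalization group flows in four dimensions}, JHEP 12 (2011) 099, arXiv:1107.3987.
\bibitem{HM1} T.~Hartman and G.~Mathys, \emph{Averaged null energy and the renormalization group}, JHEP 12 (2023) 139, arXiv:2309.14409.
\bibitem{HMS} T.~Hartman, G.~Mathys and A.~Stergiou, \emph{A positive metric on four-dimensional QFTs}, arXiv:2611.23370.
\bibitem{HofMal} D.~M.~Hofman and J.~Maldacena, \emph{Conformal collider physics: energy and charge correlations}, arXiv:0803.1467.
\bibitem{PSD} D.~Poland and D.~Simmons-Duffin, \emph{Bounds on 4D conformal and superconformal field theories}, arXiv:1009.2087.
\bibitem{RRV} R.~Rattazzi, S.~Rychkov and A.~Vichi, \emph{Central charge bounds in 4D conformal field theory}, arXiv:1009.2725.
\bibitem{EpI} D.~Karateev, J.~Marucha, J.~Penedones and B.~Sahoo, \emph{Bootstrapping the $a$-anomaly in 4d QFTs}, arXiv:2204.01786.
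\bibitem{EpII} J.~K.~Marucha, \emph{Bootstrapping the $a$-anomaly in 4d QFTs: Episode II}, arXiv:2307.02305.
\bibitem{HM2} T.~Hartman and G.~Mathys, \emph{Light-ray sum rules and the $c$-anomaly}, arXiv:2405.10137.
\bibitem{CMT} C.~C\'ordova, J.~Maldacena and G.~J.~Turiaci, \emph{Bounds on OPE coefficients from interference effects in the conformal collider}, arXiv:1710.03199.
\bibitem{Meiman} N.~N.~Meiman, Sov.\ Phys.\ JETP 17 (1963) 830.
\bibitem{Okubo} S.~Okubo, Phys.\ Rev.\ D 3 (1971) 2807.
\bibitem{KKP} D.~Karateev, S.~Kuhn and J.~Penedones, \emph{Bootstrapping massive quantum field theories}, JHEP 07 (2020) 035, arXiv:1912.08940.
\bibitem{Karateev} D.~Karateev, \emph{Two-point functions and bootstrap applications in quantum field theories}, arXiv:2012.08538.
\bibitem{FLPW} T.~Faulkner, R.~G.~Leigh, O.~Parrikar and H.~Wang, \emph{Modular Hamiltonians for deformed half-spaces and the averaged null energy condition}, JHEP 09 (2016) 038, arXiv:1605.08072.
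\bibitem{HKT} T.~Hartman, S.~Kundu and A.~Tajdini, \emph{Averaged null energy condition from causality}, JHEP 07 (2017) 066, arXiv:1610.05308.
\bibitem{DDM} L.~Durand, P.~C.~DeCelles and R.~B.~Marr, \emph{Lorentz invariance and the kinematic structure of vertex functions}, Phys.\ Rev.\ 126 (1962) 1882.
\bibitem{CLL} S.~Cotogno, C.~Lorc\'e and P.~Lowdon, \emph{Poincar\'e constraints on the gravitational form factors for massive states with arbitrary spin}, arXiv:1905.11969.
\bibitem{Gibbons} G.~W.~Gibbons, \emph{Quantized fields propagating in plane-wave spacetimes}, Commun.\ Math.\ Phys.\ 45 (1975) 191.
\bibitem{HS} G.~T.~Horowitz and A.~R.~Steif, \emph{Spacetime singularities in string theory}, Phys.\ Rev.\ Lett.\ 64 (1990) 260.
\end{thebibliography}
\end{document}
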